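\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[A short proof of the Bogoliubov correction]{A short proof of the Bogoliubov correction to the mean-field dynamics of bosons}
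\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nam and Napi\'orkowski proved that the Hartree and Bogoliubov equations describe $N$ bosons in $\R^3$ with pair interaction $N^{3\beta-1}w(N^\beta(x-y))$, $0\le\beta<1/3$, up to a norm error of order $N^{(3\beta-1)/2}$. We give a short proof of their theorem. The excitations are controlled by Gr\"onwall's inequality for the number operator plus a small, explicit pair term. The proof also gives slightly better bounds, and it applies to initial states that are not quasi-free.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the evolution $\Psi_N(t)=e^{-itH_N}\Psi_N(0)$ of $N\ge2$ bosons under the Hamiltonian
\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1{N-1}\sum_{1\le i<j\le N}w_N(x_i-x_j),\qquad w_N(x)=N^{3\beta}w(N^\beta x).
\]
The state space is $\gH^N=\bigotimes_{\rm sym}^N\gH$, where $\gH=L^2(\R^3)$. Throughout, $\beta\ge0$ and $w\in C_0^1(\R^3)$ is a fixed non-negative, radial, non-increasing function. The estimates below are informative in the mean-field range $\beta<1/3$.

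\subsection{Initial states}

The initial data have the form
\begin{equation}\label{eq:initial}
\Psi_N(0)=\sum_{n=0}^Nu(0)^{\otimes(N-n)}\otimes_s\psi_n(0).
\end{equation}
The function $u(0)$ is the condensate, and the Fock space vector $\Phi(0)=(\psi_n(0))_{n\ge0}$ describes the particles orthogonal to it. This decomposition is due to Lewin, Nam, Serfaty and Solovej \cite{LNSS}. They showed, for $\beta=0$ and a unique non-degenerate Hartree minimizer, that the ground state of a trapped gas is close in norm to such a vector with $\Phi(0)$ quasi-free.

\subsection{Time evolution}

\subsubsection*{Leading order}
On the level of reduced density matrices, the gas stays condensed and the condensate follows the Hartree equation. See \cite{Spohn,ESY,RS,Pickl11} for several approaches.

\subsubsection*{Second order}
An approximation in norm must also follow the excitations. For coherent states in Fock space this goes back to Hepp \cite{Hepp} and Ginibre and Velo \cite{GV}, and Grillakis and Machedon \cite{GM} reached $\beta<1/3$. For the data \eqref{eq:initial}, Lewin, Nam and Schlein \cite{LNS} treated $\beta=0$. Nam and Napi\'orkowski \cite{NN} then obtained the error $N^{(3\beta-1)/2}$ for every $u(0)\in H^2$ and every quasi-free $\Phi(0)$. This is the theorem we reprove.

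The proof in \cite{NN} has two parts. The first starts from the transformed many-body generator computed in \cite{LNS} and bounds the squares of five remainder terms. The second controls the number of excitations. It derives coupled equations for the two density matrices of the Bogoliubov evolution, proves uniqueness and Hilbert--Schmidt bounds for them, and deduces that the state stays quasi-free, so that Wick's rule applies at all times.

Later work reached $\beta<1/2$ \cite{NN2} and, with a modified quadratic dynamics, $\beta<1$ \cite{BNNS}. These results need a bound on the kinetic energy of the excitations, which \cite{NN} does not assume. First-quantized arguments were given in \cite{MPP} for $\beta=0$ and in \cite{BPaPS} for small $\beta$. For $\beta=0$, the excitations are controlled through the associated Bogoliubov maps on $\gH\oplus\gH$ in \cite{BPePS} and \cite{NRS}. The latter paper obtains an error that is uniform in time for factorized data.

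\subsubsection*{The present proof}
Our main step is to replace the number operator $\cN$ by
\[
\cM=\cN+1+\frac12\iint\big(k(x,y)a_x^*a_y^*+\overline{k(x,y)}a_xa_y\big)\dd x\dd y,
\qquad k=2(\lambda-\Delta_x-\Delta_y)^{-1}K_2 .
\]
Here $K_2$ is the pair kernel of the Bogoliubov Hamiltonian and $\lambda$ is a large constant. The operator $\cM$ is comparable to $\cN+1$, and its derivative along the Bogoliubov flow has no singular term. This gives the fourth moment of $\cN$ directly. We need no equations for density matrices, no Bogoliubov transformations, no propagation of the quasi-free property and no kinetic energy estimate. We also avoid the transformed generator, by inserting the approximate solution into the Schr\"odinger equation.

Several ideas are borrowed. Correcting a counting functional by a pair term goes back to Pickl \cite{Pickl15}, and is in the spirit of normal forms \cite{Shatah}. The closest precedent for $\cM$ is the renormalized excitation number operator of Brennecke and Kroschinsky \cite{BK}, whose expectation they control together with an energy in the Gross--Pitaevskii regime. The gain from inverting the two-body Laplacian on the pair kernel was found in \cite{GM} and is used in \cite{NN}. Section~\ref{sec:approx} uses Pickl's projections \cite{Pickl11}, as in \cite{MPP,BPaPS}, and a centred interaction that also appears in \cite{BPePS}. What we add is the observation that, with the above choice of $k$, the estimate for $\cM^2\Phi(t)$ closes by itself, uniformly in $N$.

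\section{Main result}

We fix the notation, state the three estimates on which the proof rests, and then state the theorem.

\subsection{Fock space notation}

Let $\cF=\bigoplus_{n\ge0}\gH^n$, with the usual creation and annihilation operators $a^*(f)=\int f(x)a_x^*\dd x$ and $a(f)$, where $[a_x,a_y^*]=\delta(x-y)$. Inner products are linear in the second entry. The operator $\dG(b)$ acts as $\sum_{j=1}^nb_j$ on $\gH^n$, and $\cN=\dG(1)$. We write
\[
\|\Xi\|_{(p)}=\|(\cN+1)^p\,\Xi\|.
\]

For a symmetric kernel $g\in\gH^2$, let
\[
A^*[g]=\frac12\iint g(x,y)a_x^*a_y^*\dd x\dd y,\qquad \bA[g]=A^*[g]+A[g],
\]
where $A[g]$ is the adjoint of $A^*[g]$. If $\psi\in\gH^n$ and $S$ is the orthogonal projection onto symmetric functions, then $A^*[g]\psi=\frac12\sqrt{(n+1)(n+2)}\,S(g\otimes\psi)$. Hence
\begin{equation}\label{eq:pair-sector}
\|A^*[g]\|_{\gH^n\to\gH^{n+2}}=\|A[g]\|_{\gH^{n+2}\to\gH^n}\le(n+1)\|g\|_{L^2},
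\end{equation}
and since $n+3\le3(n+1)$,
\begin{equation}\label{eq:pair}
\|\bA[g]\Xi\|_{(p)}\le4\|g\|_{L^2}\|\Xi\|_{(p+1)},\qquad p=0,1.
\end{equation}
We identify kernels with integral operators. The commutation relations give $[\dG(b),A^*[g]]=A^*[(b_x+b_y)g]$ and $[A[f],A^*[g]]=\frac12\langle f,g\rangle+\dG(gf^*)$. Thus, for self-adjoint $b$,
\begin{align}
i[\dG(b),\bA[g]]&=\bA[i(b_x+b_y)g],\label{eq:comm1}\\
i[\bA[f],\bA[g]]&=-\Im\langle f,g\rangle+i\,\dG(gf^*-fg^*).\label{eq:comm2}
\end{align}

A unit vector $\Phi\in\cF$ is \emph{quasi-free} if $\langle\Phi,\cN\Phi\rangle<\infty$ and Wick's rule holds. That is, odd products of creation and annihilation operators have expectation zero, and the expectation of an even product is the sum over all pairings of the products of the two-point expectations.

\subsection{Excitations around the Hartree state}

The condensate solves
\begin{equation}\label{eq:hartree}
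i\partial_tu=hu,\qquad h=-\Delta+V,\qquad V=w_N*|u|^2-\mu_N,
\end{equation}
with $\|u(0)\|_{L^2}=1$ and $\mu_N=\frac12\langle u,(w_N*|u|^2)u\rangle$. We often omit the time variable. The constant $\mu_N$ only changes the phase of $u$, so the following result of Grillakis and Machedon applies \cite[Proposition~3.3 and Corollary~3.4]{GM}.

\begin{lemma}[Hartree equation]\label{lem:hartree}
If $u(0)\in H^2(\R^3)$, then \eqref{eq:hartree} has a unique solution $u\in C([0,\infty),H^2)\cap C^1([0,\infty),L^2)$. Its $L^2$ norm is conserved, and $\sup_t\|u(t)\|_{H^2}$ is bounded in terms of $w$ and $\|u(0)\|_{H^2}$. If $u(0)\in W^{\ell,1}(\R^3)$ with $\ell$ large enough, then $\|u(t)\|_{L^\infty}\le C_1(1+t)^{-3/2}$, where $C_1$ depends only on $w$ and $\|u(0)\|_{W^{\ell,1}}$.
\end{lemma}

From now on $C$ denotes constants that depend only on $w$ and $\|u(0)\|_{H^2}$, and
\[
\rho(t)=\|u(t)\|_{L^\infty},\qquad \eps=N^{(3\beta-1)/2}.
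\]
By Sobolev's inequality and \eqref{eq:hartree}, $\rho\le C$ and $\|\partial_tu\|_{L^2}\le C$.

Let $P=|u\rangle\langle u|$ and $Q=1-P$. Let $\cF_+(t)=\bigoplus_{n\ge0}\gH_+^n$ be the Fock space over $\gH_+=Q\gH$. For $\Phi=(\psi_n)_{n\ge0}\in\cF$ define
\begin{equation}\label{eq:J}
J(t)\Phi=\sum_{n=0}^Nu^{\otimes(N-n)}\otimes_s\psi_n=\sum_{n=0}^N\frac{a^*(u)^{N-n}}{\sqrt{(N-n)!}}\,\psi_n\in\gH^N.
\end{equation}
For $n\le N$, the operator $J$ maps $\gH_+^n$ isometrically onto the eigenspace $E_n\subset\gH^N$ of $\sum_jQ_j$ with eigenvalue $n$. In particular, $J$ is a contraction on $\cF_+$.

\subsection{The Bogoliubov approximation}

Let $\widetilde K_1$ and $\widetilde K_2$ be the kernels $u(x)w_N(x-y)\overline{u(y)}$ and $u(x)w_N(x-y)u(y)$. Put $K_1=Q\widetilde K_1Q$ and $K_2=(Q\otimes Q)\widetilde K_2\in\gH_+^2$. Since $\|w_N\|_{L^1}=\|w\|_{L^1}$ and $\|w_N\|_{L^2}=N^{3\beta/2}\|w\|_{L^2}$, Young's inequality gives
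\begin{equation}\label{eq:basic}
\|V\|_{L^\infty}+\|K_1\|_\op+\|K_2\|_\op\le C\rho^2\le C\rho,\qquad\|K_2\|_{L^2}\le CN^{3\beta/2}\rho.
\end{equation}
The Bogoliubov equation is
\begin{equation}\label{eq:bog}
i\partial_t\Phi=\bH\Phi,\qquad\bH=\dG(h)+\bB,\qquad\bB=\dG(K_1)+\bA[K_2].
\end{equation}
Its solvability for each fixed $N$ is \cite[Theorem~7]{LNS}.

\begin{lemma}[Bogoliubov equation]\label{lem:bog}
If $\Phi(0)\in\cF_+(0)$ lies in the form domain of $\dG(1-\Delta)$, then \eqref{eq:bog} has a unique solution $\Phi\in C([0,\infty),\cF)$ that is locally bounded in this form domain. It satisfies $\|\Phi(t)\|=\|\Phi(0)\|$ and $\Phi(t)\in\cF_+(t)$.
\end{lemma}

As in \cite{NN}, the \emph{Bogoliubov evolution} of a general $\Phi(0)\in\cF_+(0)$ is defined by extending this isometry by continuity. Call a sequence $\Xi(t)=(\xi_n(t))_{n\ge0}$ \emph{regular} if each $\xi_n$ is continuous in $\gH^n$ and continuously differentiable in $H^{-2}(\R^{3n})$. Equations for regular sequences are read sector by sector in $H^{-2}$. The integrated form of \eqref{eq:bog} passes to the limit in each sector, so every Bogoliubov evolution is regular and solves \eqref{eq:bog} in this sense.

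The many-body Hamiltonian splits in the same way as $\bH$:
\begin{equation}\label{eq:split}
H_N=\dG(h)+\bW,\qquad\bW=\frac1{N-1}\sum_{i<j}W(x_i,x_j),
\end{equation}
where $W(x,y)=w_N(x-y)-V(x)-V(y)$. The first estimate says that $J$ nearly intertwines $\bW$ and $\bB$.

\begin{proposition}[Error of the approximation]\label{prop:approx}
For all $t\ge0$ and all $\Phi\in\cF_+(t)$,
\[
\|(\bW J-J\bB)\Phi\|\le C\big(\eps\rho(t)+\eps^2\big)\|\Phi\|_{(2)}.
\]
\end{proposition}

The second estimate is the central one. It cannot be obtained by differentiating powers of $\cN$, because $i[\bH,\cN]=-\bA[2iK_2]$ and $\|K_2\|_{L^2}$ grows with $N$ when $\beta>0$.

\begin{proposition}[Number of excitations]\label{prop:number}
Every Bogoliubov evolution with $\|\Phi(0)\|_{(2)}<\infty$ satisfies
\[
\|\Phi(t)\|_{(2)}\le9\,e^{CI(t)}\|\Phi(0)\|_{(2)},\qquad I(t):=\int_0^t\rho(s)\dd s.
\]
\end{proposition}

The third estimate is standard, and we use it only at time zero.

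\begin{lemma}[Quasi-free states]\label{lem:wick}
If $\Phi$ is quasi-free, then $\|\Phi\|_{(2)}\le C(1+\langle\Phi,\cN\Phi\rangle)^2$ with a universal constant $C$.
\end{lemma}

These three statements are proved in Sections~\ref{sec:approx}, \ref{sec:number} and~\ref{sec:main}, respectively.

\subsection{Main theorem}

\begin{theorem}[Norm approximation]\label{thm:main}
Let $u(t)$ solve \eqref{eq:hartree} with $u(0)\in H^2(\R^3)$ normalized. Let $\Phi(t)=(\psi_n(t))_{n\ge0}$ be the Bogoliubov evolution of a unit vector $\Phi(0)\in\cF_+(0)$. Let $\Psi_N(0)$ be given by \eqref{eq:initial}, and for $t\ge0$ put
\[
\cE_N(t)=\Big\|e^{-itH_N}\Psi_N(0)-\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n(t)\Big\|_{\gH^N}.
\]
\begin{itemize}
\item[(i)] If $\|\Phi(0)\|_{(2)}<\infty$, then
\begin{equation}\label{eq:main0}
\cE_N(t)\le Ce^{CI(t)}\Big(N^{(3\beta-1)/2}I(t)+N^{3\beta-1}t\Big)\|\Phi(0)\|_{(2)}.
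\end{equation}
\item[(ii)] If $\Phi(0)$ is quasi-free and $\nu=\langle\Phi(0),\cN\Phi(0)\rangle$, then
\begin{equation}\label{eq:main1}
\cE_N(t)\le e^{Ct}(1+\nu)^2N^{(3\beta-1)/2}.
\end{equation}
If in addition $u(0)\in W^{\ell,1}(\R^3)$ with $\ell$ large enough, then
\begin{equation}\label{eq:main2}
\cE_N(t)\le C_1(1+t)(1+\nu)^2N^{(3\beta-1)/2}.
\end{equation}
\end{itemize}
Apart from $w$, the constant $C$ depends only on $\|u(0)\|_{H^2}$, and $C_1$ only on $\|u(0)\|_{W^{\ell,1}}$.
\end{theorem}

\begin{remark}
Part (ii) contains the main theorem of \cite{NN}. There the factor $(1+\nu)^2$ is replaced by the larger factors $(1+\nu)^4$ in \eqref{eq:main1} and $(1+\log(1+t)+\nu)^4$ in \eqref{eq:main2}.
\end{remark}

\begin{remark}
Lemmas~\ref{lem:hartree} and~\ref{lem:bog} are the only results we quote, and \cite{NN} quotes both from the same sources. The first concerns the one-body equation alone. The second only defines $\Phi(t)$ and gives no control on the number of excitations.
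\end{remark}

\section{The Bogoliubov approximation}\label{sec:approx}

We regard $W$ as a multiplication operator on $\gH\otimes\gH$. Since $\langle u,Vu\rangle=\mu_N$, we have $\int W(x,y)|u(y)|^2\dd y=0$ for every $x$. In other words,
\begin{equation}\label{eq:centred}
P_1WP_1=P_2WP_2=0.
\end{equation}
It follows that $W(u\otimes u)=Q_1Q_2W(u\otimes u)=Q_1Q_2\widetilde K_2$, that is,
\begin{equation}\label{eq:K2}
K_2=W(u\otimes u)=\widetilde K_2-Vu\otimes u-u\otimes Vu.
\end{equation}
Moreover $\|w_N(x_1-x_2)P_2\|_\op^2=\|w_N^2*|u|^2\|_{L^\infty}\le\|w_N\|_{L^2}^2\rho^2$. Together with \eqref{eq:basic}, this gives
\begin{equation}\label{eq:W}
\|WP_1\|_\op=\|WP_2\|_\op\le CN^{3\beta/2}\rho,\qquad\|W\|_\op\le CN^{3\beta}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
The operator $R=\bW J-J\bB$ maps $\gH_+^n$ into the sum of the spaces $E_m$ with $|m-n|\le2$. Hence $\|R\Phi\|^2\le5\sum_n\|R\psi_n\|^2$, and it suffices to show that
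\begin{equation}\label{eq:goal}
\|R\psi\|\le C(\eps\rho+\eps^2)(n+1)^2\qquad\text{for unit vectors }\psi\in\gH_+^n.
\end{equation}
Insert $(P_1+Q_1)(P_2+Q_2)$ on both sides of $W$ and expand. Let $W^{(r)}$ be the sum of the terms with $r$ factors $Q$, and let $\bW^{(r)}$ be the corresponding part of $\bW$. By \eqref{eq:centred}, a term vanishes if one of the variables carries $P$ on both sides. So $\bW=\bW^{(2)}+\bW^{(3)}+\bW^{(4)}$.

\medskip
\noindent{\bf Step 1} (Quadratic terms). The terms that survive in $W^{(2)}$ are $Q_1Q_2WP_1P_2$, $Q_1P_2WP_1Q_2$ and their adjoints. The first equals $|K_2\rangle\langle u\otimes u|$. The second sends $u\otimes f$ to $K_1f\otimes u$; here $V$ does not contribute because $PQ=0$. In second quantization, with $a_0=a(u)$,
\[
(N-1)\bW^{(2)}=A^*[K_2]\,a_0a_0+A[K_2]\,a_0^*a_0^*+\dG(K_1)\,a_0^*a_0 .
\]
The operators $A^*[K_2]$, $A[K_2]$ and $\dG(K_1)$ preserve $\cF_+$ and commute with $a_0^*$, and $a_0\psi=0$. So \eqref{eq:J} gives
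\[
\bW^{(2)}J\psi=J\Big(c_nA^*[K_2]+c_{n-2}A[K_2]+\frac{N-n}{N-1}\dG(K_1)\Big)\psi,
\]
where $c_m=\sqrt{(N-m)(N-m-1)}/(N-1)$. This also holds for $n>N$: both sides then vanish, because $c_{N-1}=c_N=0$ and $J$ annihilates the sectors above $N$. Each of the three coefficients differs from $1$ by at most $C(n+1)/N$. By \eqref{eq:pair-sector} and \eqref{eq:basic},
\[
\|(\bW^{(2)}J-J\bB)\psi\|\le C\frac{(n+1)^2}N\big(\|K_2\|_{L^2}+\|K_1\|_\op\big)\le C\eps\rho\,(n+1)^2.
\]

\noindent{\bf Step 2} (Cubic and quartic terms). We may assume $n\le N$. Let $\Psi=J\psi\in E_n$, and let $\Psi'\in E_m$ be a unit vector with $|m-n|\le2$. By permutation symmetry,
\[
\|Q_1\Psi\|^2=\frac nN,\qquad\|Q_1Q_2\Psi\|^2=\frac{n(n-1)}{N(N-1)}\le\frac{n^2}{N^2},
\]
and the same holds for $\Psi'$ with $m$ in place of $n$. Symmetry also gives $\langle\Psi',\bW^{(r)}\Psi\rangle=\frac N2\langle\Psi',W^{(r)}\Psi\rangle$, with $W^{(r)}$ acting on $x_1,x_2$. In this matrix element each $Q$ therefore yields a factor $((n+2)/N)^{1/2}$. Each of the four terms of $W^{(3)}$ also contains one $P$. By \eqref{eq:W},
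\begin{align*}
|\langle\Psi',\bW^{(3)}\Psi\rangle|&\le2N\|WP_2\|_\op\Big(\frac{n+2}N\Big)^{3/2}\le C\eps\rho\,(n+1)^{3/2},\\
|\langle\Psi',\bW^{(4)}\Psi\rangle|&\le\frac N2\|W\|_\op\Big(\frac{n+2}N\Big)^{2}\le C\eps^2(n+1)^2.
\end{align*}
At most five values of $m$ occur, so the two steps prove \eqref{eq:goal}.
\end{proof}

\section{Evolution of the number of excitations}\label{sec:number}

In this section we work in the full Fock space $\cF$.

\subsection{Two lemmas}

The first lemma provides the kernel of the pair correction.

\begin{lemma}[The pair correction]\label{lem:k}
There is $\lambda\ge1$, depending only on $w$ and $\|u(0)\|_{H^2}$, such that the symmetric kernel $k=2(\lambda-\Delta_x-\Delta_y)^{-1}K_2$ belongs to $C^1([0,\infty),H^2(\R^6))$ and satisfies
\[
\|k\|_{L^2}\le\frac18,\qquad\|k\|_{L^2}+\|\partial_tk\|_{L^2}\le C\rho .
\]
\end{lemma}

\begin{proof}
Since $w_N$ is bounded and $u$ is $C^1$ in $L^2$, the kernel $K_2$ is $C^1$ in $L^2(\R^6)$. This gives the regularity of $k$. Let $G=(\lambda-\Delta_x-\Delta_y)^{-1}$ with $\lambda\ge1$. We apply $G$ to the terms of \eqref{eq:K2} and to their time derivatives.

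Up to exchanging $x$ and $y$, the kernel $\widetilde K_2$ and the two terms of $\partial_t\widetilde K_2$ have the form $g(x,y)=u(x)w_N(x-y)f(y)$ with $f=u$ or $f=\partial_tu$. For fixed $y$ we have $\|g(\cdot,y)\|_{L^1}\le\rho\|w\|_{L^1}|f(y)|$. The operator $(\lambda-\Delta_x)^{-1}$ is convolution with $e^{-\sqrt\lambda|x|}/(4\pi|x|)$, whose $L^2$ norm is $(8\pi)^{-1/2}\lambda^{-1/4}$. By Plancherel's theorem and Young's inequality,
\[
\|Gg\|_{L^2}\le\|(\lambda-\Delta_x)^{-1}g\|_{L^2}\le\lambda^{-1/4}\rho\|w\|_{L^1}\|f\|_{L^2}\le C\lambda^{-1/4}\rho.
\]

For the other two terms we use $\|G\|_\op\le\lambda^{-1}$. We have $(\partial_tV)u=Q[(w_N*\partial_t|u|^2)u]$, whose $L^2$ norm is at most $2\|w\|_{L^1}\rho^2\|\partial_tu\|_{L^2}$. With \eqref{eq:basic}, this shows that $Vu\otimes u$ and its time derivative have $L^2$ norm at most $C\rho$.

Altogether $\|k\|_{L^2}+\|\partial_tk\|_{L^2}\le C\lambda^{-1/4}\rho$, with $C$ independent of $\lambda$. Since $\rho\le C$, it remains to take $\lambda$ large.
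\end{proof}

The second lemma is qualitative. It settles the domain questions at fixed $N$.

\begin{lemma}[A priori facts]\label{lem:apriori}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Xi$ be regular, and let $F=(i\partial_t-\bH)\Xi$ have components that are continuous in $L^2$. If $\|\Xi(t)\|$ and $\|F(t)\|$ are locally bounded, then
\[
\|\Xi(t)\|^2=\|\Xi(0)\|^2+2\Im\int_0^t\langle\Xi(s),F(s)\rangle\dd s.
\]
\item[(ii)] If $\Phi$ is a Bogoliubov evolution and $\|\Phi(0)\|_{(2)}<\infty$, then $\|\Phi(t)\|_{(2)}$ is locally bounded.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $(i\partial_t+\Delta)\xi_n$ is continuous in $L^2$, so $e^{-it\Delta}\xi_n$ is $C^1$ in $L^2$. Differentiating its squared norm gives
\[
\frac{\mathrm d}{\mathrm dt}\|\xi_n\|^2=j_{n-2}-j_n+2\Im\langle\xi_n,F_n\rangle,\qquad j_n=2\Im\langle\xi_{n+2},A^*[K_2]\xi_n\rangle,
\]
with $j_{-2}=j_{-1}=0$. By \eqref{eq:pair-sector}, $|j_n|\le C_N(n+1)(\|\xi_n\|^2+\|\xi_{n+2}\|^2)$, where $C_N$ depends on $N$. Sum over $n\le m$ and integrate in time. The $j_n$ telescope and leave $-\int_0^t(j_{m-1}+j_m)$. This tends to zero along a subsequence, because $\sum_n(n+1)^{-1}\int_0^t|j_n|<\infty$ and the harmonic series diverges. The other terms converge by dominated convergence.

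(ii) Take $\Xi=\Phi$, $F=0$ and $f_n=\min(n+1,m)^4$. Then $0\le(n+1)(f_{n+2}-f_n)\le80f_n$. Since $f_n$ is eventually constant and $\|\Phi(t)\|$ is conserved,
\[
\frac{\mathrm d}{\mathrm dt}\sum_nf_n\|\psi_n\|^2=\sum_n(f_{n+2}-f_n)j_n\le160\,C_N\sum_nf_n\|\psi_n\|^2.
\]
Apply Gr\"onwall's inequality and let $m\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:number}}

With $k$ from Lemma~\ref{lem:k}, let
\[
\cM(t)=\cN+1+\bA[k(t)].
\]
Since $\|k\|_{L^2}\le1/8$, the bound \eqref{eq:pair} gives, whenever $\|\Xi\|_{(p+1)}<\infty$,
\begin{equation}\label{eq:equiv}
\tfrac12\|\Xi\|_{(p+1)}\le\|\cM\Xi\|_{(p)}\le\tfrac32\|\Xi\|_{(p+1)},\qquad p=0,1.
\end{equation}

Write $\bH=\dG(-\Delta+v)+\bA[K_2]$ with $v=V+K_1$. By \eqref{eq:comm1} and \eqref{eq:comm2}, the operator $\cD=\partial_t\cM+i[\bH,\cM]$ equals
\[
\bA\big[\partial_tk+i(-\Delta_x-\Delta_y+v_x+v_y)k-2iK_2\big]-\Im\langle K_2,k\rangle+i\,\dG(kK_2^*-K_2k^*).
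\]
The choice of $k$ removes both terms that could grow with $N$. The kernel $-2iK_2$ cancels, because $(-\Delta_x-\Delta_y)k=2K_2-\lambda k$. The scalar term vanishes, because $\langle K_2,k\rangle=2\langle K_2,(\lambda-\Delta_x-\Delta_y)^{-1}K_2\rangle$ is real. Thus
\[
\cD=\bA\big[\partial_tk+i(v_x+v_y-\lambda)k\big]+i\,\dG(kK_2^*-K_2k^*).
\]
Now $K_2$ enters only through its operator norm, since $\|kK_2^*\|_\op\le\|k\|_{L^2}\|K_2\|_\op$. By \eqref{eq:pair}, \eqref{eq:basic} and Lemma~\ref{lem:k},
\begin{equation}\label{eq:D}
\|\cD\Xi\|_{(p)}\le C\rho\,\|\Xi\|_{(p+1)},\qquad p=0,1.
\end{equation}

Between fixed sectors, $A^*[g]$ and $A[g]$ are bounded on $H^2$ by a multiple of $\|g\|_{H^2}$, and hence also on $H^{-2}$ by duality. As $k$ is $C^1$ in $H^2$, the operator $\cM$ preserves regular sequences, and on them the computation above reads
\[
(i\partial_t-\bH)\cM=\cM(i\partial_t-\bH)+i\cD.
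\]
Using this twice, we find that $\Xi=\cM^2\Phi$ satisfies
\[
(i\partial_t-\bH)\Xi=i(\cM\cD+\cD\cM)\Phi=:F.
\]
By Lemma~\ref{lem:apriori}(ii), $\|\Phi(t)\|_{(2)}$ is locally bounded. So \eqref{eq:equiv} and \eqref{eq:D} give
\[
\tfrac14\|\Phi\|_{(2)}\le\|\Xi\|\le\tfrac94\|\Phi\|_{(2)},\qquad\|F\|\le C\rho\|\Phi\|_{(2)}\le C\rho\|\Xi\|.
\]
Lemma~\ref{lem:apriori}(i) then yields $\|\Xi(t)\|^2\le\|\Xi(0)\|^2+C\int_0^t\rho(s)\|\Xi(s)\|^2\dd s$. By Gr\"onwall's inequality,
\[
\|\Phi(t)\|_{(2)}\le4\|\Xi(t)\|\le4e^{CI(t)}\|\Xi(0)\|\le9e^{CI(t)}\|\Phi(0)\|_{(2)},
\]
which is the claim.\qed

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector $J(t)\Phi(t)$ is a finite sum of symmetrized products of $u(t)$ and $\psi_n(t)$. It is therefore continuous in $L^2$ and $C^1$ in $H^{-2}$. The operator $i\partial_t-\dG(h)$ obeys the Leibniz rule on such products and annihilates $u$. Hence
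\[
(i\partial_t-\dG(h))J\Phi=J(i\partial_t-\dG(h))\Phi=J\bB\Phi .
\]
By \eqref{eq:split}, this says $(i\partial_t-H_N)J\Phi=-(\bW J-J\bB)\Phi$, and the right side is continuous in $L^2$. The operator $H_N$ is self-adjoint on $H^2\cap\gH^N$, and $\Psi_N(0)=J(0)\Phi(0)$. Duhamel's formula and Proposition~\ref{prop:approx} give
\[
\cE_N(t)\le\int_0^t\|(\bW J-J\bB)\Phi(s)\|\dd s\le C\int_0^t\big(\eps\rho(s)+\eps^2\big)\|\Phi(s)\|_{(2)}\dd s.
\]
Inserting Proposition~\ref{prop:number} proves \eqref{eq:main0}.

For (ii) we may assume $\eps\le2$, because $\cE_N(t)\le2$ always holds. Then \eqref{eq:main0}, Lemma~\ref{lem:wick} and $I(t)\le Ct$ give
\[
\cE_N(t)\le Ct\,e^{CI(t)}(1+\nu)^2\eps.
\]
This implies \eqref{eq:main1}, since $Cte^{Ct}\le e^{2Ct}$. If $u(0)\in W^{\ell,1}$ with $\ell$ large, then $\|u(0)\|_{H^2}$ is controlled by $\|u(0)\|_{W^{\ell,1}}$, and $I(t)$ is bounded uniformly in $t$ by Lemma~\ref{lem:hartree}. This gives \eqref{eq:main2}.
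\end{proof}

It remains to prove the bound on the initial state.

\begin{proof}[Proof of Lemma~\ref{lem:wick}]
Write $\langle X\rangle=\langle\Phi,X\Phi\rangle$ and $\nu=\langle\cN\rangle$. Fix an orthonormal basis $(e_j)_{j\ge1}$ of $\gH$, and put $a_j=a(e_j)$, $\gamma_{ij}=\langle a_i^*a_j\rangle$ and $\alpha_{ij}=\langle a_ia_j\rangle$. The matrix $\gamma$ is non-negative with trace $\nu$. For every unit vector $f\in\gH$,
\[
|\langle a(f)a_j\rangle|\le\|a^*(f)\Phi\|\,\|a_j\Phi\|\le(1+\nu)^{1/2}\|a_j\Phi\|,
\]
so $\sum_i|\alpha_{ij}|^2\le(1+\nu)\gamma_{jj}$. Thus both matrices have Hilbert--Schmidt norm at most $1+\nu$.

Now apply Wick's rule to
\[
\langle\cN(\cN-1)(\cN-2)(\cN-3)\rangle=\sum_{j_1,\dots,j_4}\langle a_{j_1}^*a_{j_2}^*a_{j_3}^*a_{j_4}^*a_{j_4}a_{j_3}a_{j_2}a_{j_1}\rangle.
\]
Every index occurs twice, so each of the $105$ pairings arranges the four indices into cycles. After taking absolute values, the sum over the indices factorizes over these cycles. A cycle of length one gives $\sum_j\gamma_{jj}=\nu$. A cycle of length $r\ge2$ gives the trace of a product of $r$ matrices, each equal to $(|\gamma_{ij}|)$ or $(|\alpha_{ij}|)$. This trace is at most the product of their Hilbert--Schmidt norms, hence at most $(1+\nu)^r$. The whole sum is therefore at most $105(1+\nu)^4$. The lemma follows because
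\[
(n+1)^4\le256\big(1+n(n-1)(n-2)(n-3)\big)
\]
for all integers $n\ge0$.
\end{proof}

\end{document}
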